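\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Real Quadratic $p$-rational Fields: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (primary), 11R11, 11R42, 11F37 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benmerieme and Movahhedi that every odd prime $p$ ramifies in infinitely many real quadratic $p$-rational fields. It needs no initial example and no estimate of class numbers, and it does not invoke Ono's theorem. For $p>3$, every prime $\ell\equiv1\pmod 4$ whose least quadratic non-residue is $p$ is shown to ramify in such a field, of discriminant less than $(p\ell)^2$.
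\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be an odd prime. For a number field $F$, write $G_S(F)$ for the Galois group of the largest pro-$p$-extension of $F$ in which only the $p$-adic primes may ramify. When this pro-$p$-group is free, $F$ is said to be $p$-rational \cite{MN}. Greenberg \cite{Greenberg} used multi-quadratic $p$-rational fields to build Galois representations with open image, and conjectured that they exist in every degree $2^t$. His conjecture requires infinitely many real quadratic $p$-rational fields, and these were provided by Benmerieme and Movahhedi \cite[Section 3]{BM}.

For $p>3$, their proof has two stages. First, one field, $\Q(\sqrt{p(p+2)})$, is shown to be $p$-rational, by finding its fundamental unit and bounding its class number through an explicit estimate for $L(1,\chi)$. This field then serves as the input to a theorem of Ono \cite[Theorem 2]{Ono}, proved with modular forms, which turns one suitable discriminant into infinitely many. The scheme goes back to Byeon \cite{Byeon01,Byeon03}, and the recent work \cite{LM} on ray class groups also starts from an initial discriminant. We know of no earlier proof for general $p$ which does without one; for $p=5$, see \cite{AB}. In this note the first stage disappears, and the second shrinks to a single application of Sturm's bound.

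In Section 2, we prove the usual sufficient condition for $p$-rationality in terms of the values $L(1-\frac{p-1}{2},\chi)$.

In Section 3, we consider Cohen's modular form of weight $p/2$, which has these values among its coefficients. The coefficient of $q^p$ has a $p$ in its denominator, for the simple reason that $\sum_{a=1}^{p-1}a^{p-1}\not\equiv0\pmod p$. Modulo $p$, the derivative of Cohen's form is therefore a modular form whose coefficient of $q^p$ is non-zero. Its Sturm bound is only $(3p+2)/4$, which is \emph{less than $p$}, and this inequality is enough to produce the fields (Theorem \ref{main}). They are indexed, as in \cite{BM}, by a set of primes of positive density; Remark \ref{density} explains what is and is not meant by density here. The prime $p=3$, for which \cite{BM} quotes a theorem of Wiles, is settled at the end by counting sums of four squares.

The following notations are in force throughout.

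\medskip
\begin{tabular}{rl}
$k$ & the integer $(p-1)/2$;\\
$d_F$, $h_F$ & discriminant and class number of a quadratic field $F$;\\
$\chi_D$ & Kronecker character of a fundamental discriminant $D$ (or of $D=1$);\\
$B_j$, $B_{j,\chi}$ & ordinary and generalised Bernoulli numbers;\\
$L_p(s,\chi)$ & Kubota--Leopoldt $p$-adic $L$-function;\\
$\Theta$ & the operator $q\,\frac{d}{dq}$, where $q=e^{2\pi iz}$.
\end{tabular}
\medskip

A power series is called $p$-integral when its coefficients are rational numbers with denominators prime to $p$. Congruences between such series are taken coefficient by coefficient.

\section{$p$-rationality}
The criterion below is known. It follows from a formula of Coates, as explained in \cite[Sections 2 and 3]{BM}, and the congruence (\ref{leopoldt}) is also the starting point of \cite{Ono}. We need only one implication, which we prove directly.

\begin{pro}\label{criterion}
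Let $D\neq1$ be a fundamental discriminant prime to $p$, with $(-1)^kD>0$. If $p=3$, assume that $D\equiv2\pmod 3$. If $L(1-k,\chi_D)$ is a $p$-adic unit, then the real quadratic field $F$ of discriminant $p|D|$ is $p$-rational.
\end{pro}

\begin{proof}
Let $\varepsilon$ be the fundamental unit of $F$. Let $F_v$ be the completion of $F$ at its unique $p$-adic prime, with uniformiser $\pi=\sqrt{p|D|}$ and group of principal units $U$. The character of $F$ is $\chi=\chi_D\omega^k$, where $\omega$ is the Teichm\"uller character. As $\chi$ is non-trivial and $p^2$ does not divide its conductor, the values of $L_p(s,\chi)$ at the integers lie in $\Z_p$ and are all congruent modulo $p$ \cite[Corollary 5.13]{Washington}. The $p$-adic class number formula and the interpolation formula \cite[Theorems 5.24 and 5.11]{Washington} thus give
\begin{equation}\label{leopoldt}
\pm2h_F\frac{\log_p\varepsilon}{\pi}=L_p(1,\chi)\equiv\bigl(1-\chi_D(p)p^{k-1}\bigr)L(1-k,\chi_D)\pmod p .
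\end{equation}
By our hypotheses the right-hand side is a unit. Moreover $\pi$ divides the logarithm of every unit of $F_v$, because it divides $\pi^j/j$ for all $j\geq1$. So $h_F$ and $(\log_p\varepsilon)/\pi$ are both units. In particular, $\varepsilon^{p-1}$ is not a $p$-th power in $U$.

The field $F_v$ contains no primitive $p$-th root of unity: for $p>3$ its degree is too small, and for $p=3$ the quotient $d_F/(-3)=D$ is not a square in $\Q_3$. Hence $U\simeq\Z_p^2$. Since $p\nmid h_F$, class field theory \cite[Corollary 13.6]{Washington} identifies $G_S(F)^{ab}$ with the quotient of $U$ by the closed subgroup generated by $\varepsilon^{p-1}$, and this quotient is isomorphic to $\Z_p$. A pro-$p$-group with procyclic abelianisation is procyclic. Therefore $G_S(F)\simeq\Z_p$, which is free.
\end{proof}

\section{The real quadratic case}
Hartung \cite{Hartung} found infinitely many imaginary quadratic fields of class number prime to $p$ by means of a class number relation. Kohnen and Ono \cite{KO} made this quantitative. Given a modular form $\sum a(n)q^n$ and a prime $\ell$, they compare $\sum a(\ell n)q^n$ with $\sum a(n)q^{\ell n}$ using Sturm's bound. Ono \cite{Ono} applied the same device to Cohen's form of weight $p/2$. We borrow the device and the form for $p>3$, and Hartung's idea for $p=3$.

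\subsection{The case $p>3$}
Modular forms of half-integral weight are taken in the sense of Shimura \cite{Shimura}. We use three standard facts.

\begin{enumerate}
\item[(A)] \cite[Theorem 3.1]{Cohen}. Put $H(0)=\zeta(1-2k)$. For $n\geq1$, put $H(n)=0$ if $(-1)^kn\equiv2,3\pmod4$. Otherwise write $(-1)^kn=Dc^2$, where $c\geq1$ and $D$ is a fundamental discriminant or $1$, and put
\begin{equation}\label{cohen}
H(n)=L(1-k,\chi_D)\sum_{d\mid c}\mu(d)\chi_D(d)\,d^{k-1}\sigma_{2k-1}(c/d).
\end{equation}
Then, as $k\geq2$, the series $\cH=\sum_{n\geq0}H(n)q^n$ is a modular form of weight $k+\frac12=\frac p2$ on $\Gamma_0(4)$.

\item[(B)] \cite[Propositions 1.3 and 1.5]{Shimura}. If $\sum a(n)q^n$ is a modular form of half-integral weight on $\Gamma_0(4)$ and $\ell$ is an odd prime, then $\sum a(\ell n)q^n$ and $\sum a(n)q^{\ell n}$ are modular forms of that weight on $\Gamma_0(4\ell)$, both with character $\leg{4\ell}{\cdot}$.

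\item[(C)] \cite[Theorem 1]{Sturm}. If a $p$-integral modular form of integral weight $w$ on $\Gamma_0(N)$ is non-zero modulo $p$, then its reduction vanishes at $q=0$ to order at most $\frac{w}{12}[SL_2(\Z):\Gamma_0(N)]$.
\end{enumerate}

\begin{pro}\label{form}
The series $\Theta\cH=\sum nH(n)q^n$ is $p$-integral, and its coefficient $pH(p)$ is a $p$-adic unit. It is congruent modulo $p$ to a $p$-integral modular form $f$ of weight $(3p+2)/2$ on $\Gamma_0(4)$.
\end{pro}

\begin{proof}
For $D$ as in (A) we have $L(1-k,\chi_D)=-B_{k,\chi_D}/k$, and \cite[Proposition 4.1]{Washington} reads
$$|D|\,B_{k,\chi_D}=\sum_{j=0}^k\binom kjB_j\,|D|^j\sum_{a=1}^{|D|}\chi_D(a)\,a^{k-j}.$$
By the von Staudt--Clausen theorem, $B_0,\dots,B_k$ are $p$-integral, and so is $pH(0)=-pB_{p-1}/(p-1)$. Thus $|D|\,L(1-k,\chi_D)$ is $p$-integral. In (\ref{cohen}) we have $D\mid n$ and $p^2\nmid D$, so both $\Theta\cH$ and $p\cH$ are $p$-integral. For $D=(-1)^kp$, Euler's criterion $\chi_D(a)\equiv a^k\pmod p$ gives
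$$-k\,pH(p)=pB_{k,\chi_D}\equiv\sum_{a=1}^{p-1}a^{p-1}\equiv-1\pmod p.$$

Now let $E$ be the Eisenstein series of weight $p-1$ on $SL_2(\Z)$ with constant term $1$. Then $E\equiv1\pmod p$, by von Staudt--Clausen again. Take for $f$ the Rankin--Cohen bracket
$$f=E\cdot\Theta\cH-\frac{p\cH\cdot\Theta E}{2(p-1)}\equiv\Theta\cH\pmod p .$$
It is a modular form of weight $\frac p2+(p-1)+2$ on $\Gamma_0(4)$. Indeed, it is holomorphic on the upper half-plane, and $2(p-1)f=\cH E\cdot\Theta\varphi/\varphi$, where $\varphi=\cH^{2(p-1)}/E^p$ is a modular function for $\Gamma_0(4)$. The logarithmic derivative $\Theta\varphi/\varphi$ of such a function has weight $2$ and is holomorphic at the cusps.
\end{proof}

\begin{theorem}\label{main}
Let $p>3$ be prime, and let $\ell\equiv1\pmod4$ be a prime whose least positive quadratic non-residue is $p$. Then there is a real quadratic $p$-rational field $F$ such that
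$$p\ell\mid d_F\qquad\text{and}\qquad d_F<(p\ell)^2 .$$
These primes $\ell$ have positive density. In particular, $p$ ramifies in infinitely many real quadratic $p$-rational fields.
\end{theorem}

\begin{proof}
The sum in (\ref{cohen}) is multiplicative in $c$, and $\leg{-1}{\ell}=1$. Hence, for $m\geq1$ prime to $\ell$,
\begin{equation}\label{hecke}
H(\ell^2m)=\Bigl(1+\ell^{2k-1}-\leg m\ell\ell^{k-1}\Bigr)H(m).
\end{equation}
Let $f=\sum a(n)q^n$ be the form of Proposition \ref{form}, so that $a(n)\equiv nH(n)\pmod p$, and set
$$g=\sum_{n\geq0} b(n)q^n:=\sum_{n\geq0} a(\ell n)q^n-\ell^2\bigl(1+\ell^{2k-1}-\ell^{k-1}\bigr)\sum_{n\geq0} a(n)q^{\ell n}.$$
We have $b(0)\equiv0\pmod p$. Since $\ell>p$, the relation (\ref{hecke}) gives
$$b(\ell m)\equiv\ell^{k+1}\Bigl(1-\leg m\ell\Bigr)\,mH(m)\pmod p\qquad(1\leq m\leq p).$$
By the choice of $\ell$, and because $pH(p)$ is a unit, we obtain
\begin{equation}\label{gap}
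b(0)\equiv b(\ell)\equiv\dots\equiv b((p-1)\ell)\equiv0,\qquad b(p\ell)\not\equiv0\pmod p .
\end{equation}

In particular, there is a least $n$ with $b(n)\not\equiv0\pmod p$. By (B), $g^4$ is a modular form of weight $6p+4$ on $\Gamma_0(4\ell)$, a subgroup of index $6(\ell+1)$. So (C) yields
$$4n\leq(3p+2)(\ell+1)<4p\ell ,$$
where the second inequality holds because $(3+\frac2p)(1+\frac1\ell)\leq\frac{17}5\cdot\frac87<4$. Thus $n<p\ell$, and (\ref{gap}) shows that $\ell\nmid n$. Consequently
$$\ell n\,H(\ell n)\equiv a(\ell n)=b(n)\not\equiv0\pmod p .$$

As $H(\ell n)\neq0$, we may write $(-1)^k\ell n=Dc^2$ as in (A). The prime $\ell$ divides $\ell n$ exactly once, so $\ell\mid D$. It follows that $L(1-k,\chi_D)$ is $p$-integral. Indeed, the primitive character $\chi$ attached to $\chi_D\omega^k$ is even, its conductor is divisible by $\ell$ and not by $p^2$, and so, as recalled in Section 2,
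$$\bigl(1-\chi_D(p)p^{k-1}\bigr)L(1-k,\chi_D)=L_p(1-k,\chi)\in\Z_p .$$
By (\ref{cohen}), the $p$-adic unit $\ell n\,H(\ell n)$ is an integer multiple of $D\cdot L(1-k,\chi_D)$. Hence $p\nmid D$ and $L(1-k,\chi_D)$ is a $p$-adic unit. By Proposition \ref{criterion}, the real quadratic field of discriminant $p|D|\leq p\ell n<(p\ell)^2$ is $p$-rational.

Finally, by quadratic reciprocity, the hypothesis on $\ell$ is a congruence condition. It is met by every prime $\ell\equiv1\pmod{(p-1)!}$ which is a non-residue modulo $p$, so Dirichlet's theorem gives the positive density. Since a discriminant has only finitely many prime factors, infinitely many fields occur.
\end{proof}

Apart from the debts to \cite{KO,Ono} already mentioned, the ingredients of Proposition \ref{form} are classical. The denominators of the $B_{k,\chi}$ were determined by Leopoldt and by Carlitz. The action of $\Theta$ on modular forms modulo $p$ is due to Serre and Swinnerton-Dyer; it was used in half-integral weight by Jochnowitz, and the bracket with $E$ appears for instance in \cite{Choi}. Assim and Bouazzaoui \cite{AB} use the non-integral coefficients of Cohen's form of weight $p-\frac12$ in another way, to obtain a conditional existence result. What we believe to be new is the observation that $pH(p)$ is a non-zero coefficient lying beyond the Sturm bound, so that it can replace the initial discriminant.

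\begin{remark}\label{density}
The statement in \cite{BM} carries the words ``with positive density''. What is obtained there, through Ono's theorem, is an arithmetic progression of primes $\ell$, each giving a $p$-rational field with $p\ell\mid d_F$ and $d_F\leq\kappa(p)\,p\ell^2$ for some constant $\kappa(p)$. Theorem \ref{main} proves this with an explicit progression and with $\kappa(p)=p$. It also recovers the lower bound $\gg_p\sqrt X/\log X$ of Ono and Byeon for the number of these fields with $d_F\leq X$: use the primes $\ell$ with $X^{1/3}<\ell\leq\sqrt X/p$, at most two of which divide any one $d_F\leq X$.

Neither the argument of \cite{BM} nor ours gives a positive proportion of all real quadratic fields ordered by discriminant. As far as we know, that is open for $p>3$, even for the weaker condition $p\nmid h_F$.
\end{remark}

\begin{Ex}
For $p=5$ we have $\cH=\frac1{120}-\frac1{12}q-\frac7{12}q^4-\frac25q^5-q^8-\cdots$, so that $f\equiv2q+q^4+3q^5+2q^8+\cdots\pmod5$. The prime $\ell=73$ has least non-residue $5$. Here $H(73)=-44$, so the proof gives $n=1$ and the $5$-rational field $\Q(\sqrt{365})$.
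\end{Ex}

\subsection{The case $p=3$}
Let $r_j(n)$ be the number of ways of writing $n$ as a sum of $j$ squares. Jacobi's formula gives $r_4(\ell)=8(\ell+1)$ for an odd prime $\ell$. By Gauss's theorem, the number of primitive representations of $n>3$ by three squares is $12h(-4n)$ if $n\equiv1,2\pmod4$, is $24h(-n)$ if $n\equiv3\pmod8$, and is $0$ otherwise (see \cite{Grosswald} for both results). Here $h(\Delta)$ is the class number of the order of discriminant $\Delta$, which is a multiple of that of $\Q(\sqrt\Delta)$. The fields $\Q(\sqrt{-n})$ with $n\leq3$ have class number one. Summing over the square divisors of $n$, we therefore get
\begin{equation}\label{gauss}
3\mid h_{\Q(\sqrt{-n})}\ \Longrightarrow\ 9\mid r_3(n).
\end{equation}

\begin{pro}\label{three}
The prime $3$ ramifies in infinitely many real quadratic $3$-rational fields.
\end{pro}

\begin{proof}
For an imaginary quadratic field $K$ of discriminant $D\neq-3$, the value $L(0,\chi_D)$ is $h_K$ or $h_K/2$. By Proposition \ref{criterion}, it suffices to find infinitely many $K$ with $D\equiv2\pmod3$ and $3\nmid h_K$.

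Given a finite, possibly empty, list $D_1,\dots,D_t$ of such discriminants, choose an odd prime $\ell$ with $\ell\equiv2\pmod9$ and $\ell\equiv-1\pmod{D_1\cdots D_t}$. Then $\chi_{D_i}(\ell)=\chi_{D_i}(-1)=-1$ for all $i$. Whenever $\ell$ is written as a sum of four squares, exactly two of them are prime to $3$. By symmetry,
$$\sum_{s\in\Z,\ 3\nmid s,\ s^2<\ell}r_3(\ell-s^2)=\tfrac12\,r_4(\ell)=4(\ell+1)\equiv3\pmod9 .$$
By (\ref{gauss}), for some $s$ in this sum the field $K=\Q(\sqrt{s^2-\ell})$ has class number prime to $3$. Its discriminant $D$ satisfies $D\equiv s^2-\ell\equiv2\pmod3$. As $s^2-\ell$ is a non-zero square modulo $\ell$, we also have $\chi_D(\ell)=1$. So $D$ is not on the list.
\end{proof}

\end{document}
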